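\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Sort}{\mathrm{Sort}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openpr}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sorting with pattern-avoiding stacks:\\
forbidden patterns for every $\sigma$-machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerbai, Claesson, Ferrari and Steingr\'{\i}msson described the permutations
sorted by the $132$-machine by means of one classical pattern and one mesh
pattern. We determine all $\sigma$ for which finitely many mesh patterns
describe the $\sigma$-sortable permutations. Apart from the known cases in
which these permutations form a class, this happens exactly when
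$\sigma_3<\sigma_4<\cdots<\sigma_k$. In particular it happens for $213$, $231$
and $312$. We also prove that finitely many decorated patterns suffice for
every $\sigma$, which answers a question of Cerbai, and we give a sharp bound
on the length of the decorations. Finally, we extend the enumeration of the
$132$-sortable permutations to the patterns $132\oplus\rho$.
\end{abstract}

\section{Introduction}

Sorting devices are often best understood through forbidden patterns.
Knuth~\cite{Kn} showed that one stack sorts exactly the $231$-avoiding
permutations. West~\cite{W} showed that two greedy passes sort exactly the
permutations avoiding $2341$ and the barred pattern $3\bar{5}241$. The latter
is an instance of the \emph{mesh patterns} of Br\"and\'en and
Claesson~\cite{BC}, which require certain regions around an occurrence to be
empty.

Cerbai, Claesson and Ferrari~\cite{CCF} placed West's device in an infinite
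family. Let $\sigma=\sigma_1\cdots\sigma_k$ be a permutation. The
\emph{$\sigma$-stack} pushes the next entry of the input unless its content,
read from top to bottom, would then contain $\sigma$. In that case it pops and
tries again. When the input is exhausted the stack is emptied. The
\emph{$\sigma$-machine} feeds the resulting output to an ordinary stack. Thus a
permutation is \emph{$\sigma$-sortable} when the output of the $\sigma$-stack
avoids $231$. We write $\Sort(\sigma)$ for the set of these permutations and
$\Sort_n(\sigma)$ for those of length $n$. Let $\sigma^r$ be the reverse of
$\sigma$, and let $\widehat\sigma=\sigma_2\sigma_1\sigma_3\cdots\sigma_k$.

\begin{theorem}[\cite{CCF}]\label{ccf}
Let $k\ge3$. If $\widehat\sigma$ contains $231$, then
$\Sort(\sigma)=\Av(132,\sigma^r)$. Otherwise $\Sort(\sigma)$ is not a
permutation class.
\end{theorem}

This leaves a Catalan number of patterns of each length. The pattern $123$ was
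treated in~\cite{CCF}, and the pattern $132$ by Cerbai, Claesson, Ferrari and
Steingr\'{\i}msson.

\begin{theorem}[\cite{CCFS}]\label{ccfs}
We have $\Sort(132)=\Av(2314,\mu)$, where $\mu$ is the mesh pattern
$(132,\{(0,2),(2,0),(2,1)\})$. These permutations are counted by the binomial
transform of the Catalan numbers, that is,
$$F(x):=\sum_{n\ge1}|\Sort_n(132)|\,x^n
=\frac12\left(1-\sqrt{\frac{1-5x}{1-x}}\right).$$
\end{theorem}

Characterizations for $213$, $231$ and $312$ are asked for in~\cite{CCFS}.
Cerbai~\cite{Ce,CeT} found a bivincular pattern that $\sigma$-sortable
permutations avoid for most $\sigma$, and asked in~\cite{Ce} whether
$\Sort(\sigma)$ can in general be described by avoidance of generalized
patterns.

We answer this question for every $\sigma$. We use a form of the
\emph{decorated patterns} that \'Ulfarsson~\cite{U} introduced to describe
three passes through a stack. They require certain rectangles around an
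occurrence to avoid given classical patterns. We call the greatest length of
these classical patterns the \emph{order}, so that mesh patterns have order at
most one.

\begin{theorem}\label{main}
Let $k\ge3$ and suppose that $\widehat\sigma$ avoids $231$. Write the pattern
of $\sigma_3\cdots\sigma_k$ as a direct sum of indecomposable blocks, and let
$d$ be the greatest length of a block.
\begin{enumerate}
\item There is a finite, computable set $\mathcal B$ of decorated patterns of
order at most $d$ such that $\Sort(\sigma)=\Av(\mathcal B)$.
\item There is a finite set $\mathcal B$ of mesh patterns such that
$\Sort(\sigma)=\Av(\mathcal B)$ if and only if
$\sigma_3<\sigma_4<\cdots<\sigma_k$.
\item The order $d$ in part 1 cannot be lowered if
$k\in\{\sigma_1,\sigma_2\}$, or if $1\notin\{\sigma_1,\sigma_2\}$.
\end{enumerate}
\end{theorem}

Hence exactly $(k-1)(k+2)/2$ of the patterns of length $k$ left by
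Theorem~\ref{ccf} admit a finite description by mesh patterns. All five of
length three do. The shortest patterns that do not are $1243$, $1432$, $2143$,
$3421$ and $4132$.

In Section~\ref{prelim} we show that a property has a finite description by
patterns if it can be refuted by a bounded number of simple queries. In
Section~\ref{stack} we simplify the popping rule of the $\sigma$-stack. In
Section~\ref{upper} we reduce sortability to such queries, which proves the
positive statements of Theorem~\ref{main}. The negative ones are proved in
Section~\ref{lower}. In Section~\ref{enum} we express the generating function
of $\Sort(132\oplus\rho)$ in terms of $F(x)$.

\section{Preliminaries and notation}\label{prelim}

We identify the entries of a permutation with their values, and write
$u\prec v$ when $u$ is to the left of $v$. The symbol $\simeq$ denotes order
isomorphism, and an inequality between sequences applies to all their entries.
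Every sequence contains the empty pattern.

Direct and skew sums are denoted by $\oplus$ and $\ominus$. The indecomposable
summands of a permutation are its \emph{$\oplus$-blocks} and
\emph{$\ominus$-blocks}, respectively. An occurrence of a
$\ominus$-indecomposable pattern lies in a single $\ominus$-block. The class
$\Av(132)$ is closed under skew sums, while $\Av(231)$ is closed under direct
sums and under $X\mapsto1\ominus X$.

\begin{remark}\label{easy}
Suppose that a sequence avoids $132$, and that $u\prec v$ and $u>v$. Then every
entry to the left of $u$ exceeds $v$. In particular, if $Rv$ avoids $132$, then
the entries of $R$ that exceed $v$ form a prefix of $R$.
\end{remark}

Consider an open rectangle in the plot of $\pi$, bounded by horizontal and
vertical lines that pass through entries or lie at infinity. The subsequence of
the entries inside it is a \emph{box}. A \emph{decorated pattern} is a
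permutation $\tau$ together with finitely many such rectangles in the plot of
$\tau$, each labelled by a nonempty classical pattern. An occurrence in $\pi$
is a classical occurrence of $\tau$ such that each of the corresponding boxes
of $\pi$ avoids its label. The \emph{order} is the greatest length of a label,
or $0$ if there are no labels.

Unlike~\cite{U}, we count the entries of the occurrence itself when they fall
in a rectangle. This is immaterial at order one, where the boxes must be empty
and we obtain exactly the mesh patterns (besides patterns that never occur).
The results of Section~\ref{lower} hold under either convention.

Our sets of patterns will be generated by procedures. Let $d\ge1$. A
\emph{test of order $d$} examines a permutation by a number of operations that
is bounded independently of the permutation. An operation is either a
\emph{guess}, which chooses an entry nondeterministically, or one of the
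following \emph{probes}, applied to a box delimited by entries already known:
\begin{itemize}
\item find the leftmost, rightmost, least or greatest entry of the box, or
learn that the box is empty;
\item given a nonempty pattern $q$ of length at most $d$, find the last entry
of the shortest prefix of the box that contains $q$, or learn that the box
avoids $q$.
\end{itemize}
The choice of each operation, and the final decision whether to \emph{reject},
depend only on which probes succeeded and on the relative positions and values
of the known entries. A probe can find the neighbours of an entry in position
or in value, so boxes may also be given closed sides.

\begin{lemma}\label{tests}
For every test of order $d$ there is a finite set $\mathcal B$ of decorated
patterns of order at most $d$, computable from the test, such that
$\Av(\mathcal B)$ is the set of permutations on which no run rejects.
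\end{lemma}

\begin{proof}
Take a rejecting run and record the entries guessed or found. For each
successful probe of the second kind, record also an occurrence of $q$ in the
box that ends at the entry found. Decorate the pattern formed by the recorded
entries as follows, putting $q=1$ for probes of the first kind. If a probe
failed, label its box by $q$. If it succeeded, label by $q$ the part of its box
strictly to the left of the entry found (or to the right, below or above,
according to the probe).

The given permutation contains this decorated pattern. Conversely, in any
permutation containing it, the corresponding guesses lead to the same answers,
and so to rejection. Let $\mathcal B$ consist of all decorated patterns
obtained in this way. Their lengths are bounded, so $\mathcal B$ is finite.
Each arises from a run on its own underlying permutation, so $\mathcal B$ is
found by running the test on the permutations up to that length.
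\end{proof}

For a pattern $\delta$ and a sequence $X$ of distinct positive integers, let
$P_\delta(X)$ be the shortest prefix of $X$ containing $\delta$, and let
$t_\delta(X)=\min P_\delta(X)$. Thus $t_\delta(X)=\infty$ when $\delta$ is
empty. If $X$ avoids $\delta$, we set $P_\delta(X)=X$ and $t_\delta(X)=0$.

There is a greedy version of this number. Let $q_1,\dots,q_r$ be the
$\ominus$-blocks of $\delta$. Put $g_0=\infty$, and let $g_i$ be the value of
$t_{q_i}$ on the subsequence of the entries of $X$ below $g_{i-1}$. Define
$t'_\delta(X)=g_r$. If $X$ is a box and each $q_i$ has length at most $d$, then
a test of order $d$ can compute $t'_\delta(X)$.

\begin{lemma}\label{greedy}
If $t'_\delta(X)>0$, then the entries of $X$ that are at least $t'_\delta(X)$
contain $\delta$. If $P_\delta(X)$ avoids $132$, then
$t'_\delta(X)=t_\delta(X)$.
\end{lemma}

\begin{proof}
Let $X_0$ be empty, and let $X_i$ be the shortest prefix of $X$ whose entries
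below $g_{i-1}$ contain $q_i$. By induction, as long as $X_i$ exists, it
extends $X_{i-1}$, has minimum $g_i$ and contains
$q_1\ominus\cdots\ominus q_i$. This proves the first claim, and also the second
when $X$ avoids $\delta$.

Otherwise fix an occurrence $Q_1\cdots Q_r$ of $\delta$ in $P_\delta(X)$, with
$Q_i\simeq q_i$. If $X_{i-1}$ is empty or ends no later than $Q_{i-1}$, then
$X_{i-1}>Q_i$ by Remark~\ref{easy}. Hence $X_i$ exists and ends no later than
$Q_i$. It follows that $X_r=P_\delta(X)$.
\end{proof}

\section{The action of the $\sigma$-stack}\label{stack}

\emph{From now on $\widehat\sigma$ avoids $231$, and stacks are read from
bottom to top.} We allow $k=2$ in the auxiliary results. When we speak of an
entry being popped, we exclude the final emptying of the stack.

For $i=1,2$, no entry of $\sigma_3\cdots\sigma_k$ greater than $\sigma_i$
precedes one smaller than $\sigma_i$. Therefore
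$$\sigma_k\cdots\sigma_3\simeq\alpha\ominus\beta\ominus\gamma,$$
where $\alpha$, $\beta$ and $\gamma$ are the patterns of the entries that are
greater than both of $\sigma_1,\sigma_2$, between them, and smaller than both.
These three patterns avoid $132$ and may be empty. The number $d$ of
Theorem~\ref{main} is the greatest length of one of their $\ominus$-blocks. If
$\sigma_1>\sigma_2$, then $\gamma$ is empty. So there are three cases:
$$\sigma_1=1,\qquad \sigma_2=1,\qquad 1<\sigma_1<\sigma_2,$$
and $\gamma$ is nonempty exactly in the last. Define $\sigma^\circ$ by
$\sigma=\sigma^\circ\oplus\alpha^r$.

An entry of the input $\pi$ is \emph{low} if it is smaller than
$t_\alpha(\pi)$, and \emph{high} otherwise. For $\alpha=1$ this is the
splitting behind the first-element decomposition of~\cite{Ce}. Let $x$ be the
next entry of the input, $p$ an entry in the stack, and $R$ the part of the
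stack beneath $p$. We say that $x$ \emph{expels} $p$ if
\begin{itemize}
\item $x$ and $p$ are low and $xp\simeq\sigma_1\sigma_2$;
\item the entries of $R$ with values between $x$ and $p$ contain $\beta$;
\item the entries of $R$ smaller than both $x$ and $p$ contain $\gamma$.
\end{itemize}
The \emph{simplified stack} pops down to the deepest entry that $x$ expels,
that entry included, and then pushes $x$.

\begin{lemma}\label{simple}
If the output of the $\sigma$-stack or of the simplified stack avoids $231$,
then the two stacks perform the same operations.
\end{lemma}

\begin{proof}
Suppose that they agree until $x$ is the next entry. Call $p$ \emph{forced} if
$Rpx$ has an occurrence of $\sigma^r$ ending with $px$. The $\sigma$-stack pops
down to the deepest forced entry. If some entry is forced or expelled, let $p$
be the deepest one. We must show that it is both.

In both runs, each of $Rp$ and $Rx$ is in the stack at some time, so its
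reverse is a subsequence of the output. Hence $Rp$ and $Rx$ avoid $132$. By
Remark~\ref{easy}, $R=R_1R_2R_3$, where the three factors consist of the
entries greater than both $p$ and $x$, between them, and smaller than both.
Thus $p$ is forced if and only if $xp\simeq\sigma_1\sigma_2$ and $R_1,R_2,R_3$
contain $\alpha,\beta,\gamma$, respectively.

The prefix $P=P_\alpha(\pi)$ has no low entries, so none of its entries has
been popped. Hence $R_1$ contains $\alpha$ exactly when $\pi$ contains $\alpha$
and $R_1$ begins with $P$. This happens exactly when $p$ and $x$ are low.
\end{proof}

We may therefore work with the simplified stack, and we do so unless we name
the $\sigma$-stack. Its output on a prefix of $\pi$ is a subsequence of its
output on $\pi$, so prefixes of sortable permutations are sortable. An entry is
\emph{good} if the prefix ending with it is sortable. A permutation is
\emph{almost sortable} if all its entries except possibly the last are good.

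Let $S(v)$ be the content of the stack just after $v$ is pushed, and let
$m(v)=\min S(v)$. An entry $u\preceq v$ is \emph{alive at $v$} if $u\in S(v)$,
and \emph{dead at $v$} otherwise. For $u\prec v$, the entry $u$ precedes $v$ in
the output exactly when it is dead at $v$. An entry $u\preceq v$ is \emph{sunk
at $v$} if $u<m(v)$.

\begin{lemma}\label{basic}
Let $v$ be good and let $u\preceq v$.
\begin{enumerate}
\item $S(v)$ avoids $132$. If $u$ is alive at $v$ and $u>v$, then $m(u)>v$.
\item If $m(v)\le u\le v$, then $u$ is alive at $v$.
\item Suppose that $\sigma_1<\sigma_2$ and that $u$ is sunk at $v$. Then every
good entry $x\succ v$ exceeds $u$, and $u$ is sunk at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reverse of $S(v)$ is a subsequence of the output on the prefix ending at
$v$. With Remark~\ref{easy} this gives part 1. If part 2 failed, that output
would contain $u\,v\,m(v)\simeq231$.

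For part 3, let $p$ be the last entry popped before $v$ is pushed, and let
$z\preceq v$ be the entry that expelled it. Then $z$ is alive at $v$, so
$u<z<p$. If $x<u$, the output on the prefix ending at $x$ contains
$upx\simeq231$. This proves the first claim. The second follows because $S(x)$
consists of entries of $S(v)$ and later good entries.
\end{proof}

Let $\pi^\circ$ be the subsequence of the low entries of $\pi$, and let
$\ell(u)$ be the last low entry with $\ell(u)\preceq u$.

\begin{lemma}\label{high}
\begin{enumerate}
\item The low entries are treated as the simplified $\sigma^\circ$-stack treats
$\pi^\circ$. An entry $u\preceq v$ is dead at $v$ if and only if $\ell(u)$
exists and is dead at $\ell(v)$.
\item Let $U$ avoid $132$ and contain $\alpha$, with $P_\alpha(U)=U$. Then
$U\ominus G$ is $\sigma$-sortable if and only if $G$ is
$\sigma^\circ$-sortable.
\item If $\pi=\pi'x$ is almost sortable, then its low entries are those below
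$t'_\alpha(\pi')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expulsions involve only low entries. So a run of high entries is piled directly
on the low entry preceding it, if there is one, and leaves the stack together
with that entry. This proves part 1. In part 2 the output is the direct sum of
the output of the simplified $\sigma^\circ$-stack on $G$ with $U^r$.

In part 3, nothing is popped while $P_\alpha(\pi')$ is read, so this prefix
avoids $132$ and $t'_\alpha(\pi')=t_\alpha(\pi')$. This number equals
$t_\alpha(\pi)$ if $\pi'$ contains $\alpha$. Otherwise it is $0$, and $\pi$ has
no low entries.
\end{proof}

\section{Pattern avoidance characterization of $\Sort(\sigma)$}\label{upper}

Say that a test \emph{works} if, for every almost sortable $\pi$, it has a
rejecting run on $\pi$ exactly when $\pi$ is not sortable. We construct such a
test of order $d$ in each of the three cases. In the first two we follow the
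plan of West and \'Ulfarsson~\cite{W,U}: we read off from the input the order
in which three given entries leave the stack.

\subsection{The cases $\sigma_1=1$ and $\sigma_2=1$}

For $\sigma=132$ it is shown in~\cite{CCFS} that the left-to-right minima stay
in the stack to the end. The proof of the next lemma extends this observation.

\begin{lemma}\label{typeone}
Let $\sigma_1=1$, let $\alpha$ be empty and let $\pi$ be almost sortable. Given
$u\prec v$, let $z$ be the least entry with $u\prec z\preceq v$. Then $u$ is
dead at $v$ if and only if $z<u$ and the box $\{a\prec u: z<a<u\}$ contains
$\beta$. If $\beta$ is nonempty, this box avoids $132$.
\end{lemma}

\begin{proof}
Suppose that $u$ is popped by $x\preceq v$, and that $x$ pops down to $p$. If
$u<p$, then $u<m(p)$ by Lemma~\ref{basic}(1), and $u$ itself would have
expelled $p$. Hence $z\le x<p\le u$, and the occurrence of $\beta$ used to
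expel $p$ lies in the box. So the condition is necessary.

If $\beta$ is empty, the condition is clearly sufficient. Otherwise we have
just seen that a popped entry has a smaller entry to its left, so left-to-right
minima are never popped. By Lemma~\ref{basic}(2), every entry to the left of
$u$ and below $u$ then belongs to $S(u)$. Thus the box avoids $132$, and if it
contains $\beta$, then $z$ expels $u$ unless $u$ has already been popped.
\end{proof}

For an entry $x$, let $y(x)$ be the nearest greater entry to its left. Let
$W(x)$ be the factor strictly between $y(x)$ and $x$, or everything to the left
of $x$ if $y(x)$ does not exist. Put $t(x)=t_\beta(W(x))$. Call $x$
\emph{regular} if $y(x)$ does not exist or $m(y(x))>x$.

\begin{lemma}\label{typetwo}
Let $\sigma_2=1$, let $\alpha$ be empty and let $\pi$ be almost sortable.
\begin{enumerate}
\item An entry pops only smaller entries, and every good entry is regular.
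\item If $x$ is regular, then $P_\beta(W(x))$ avoids $132$, and an entry $u$ of
$W(x)$ is dead at $x$ if and only if $m(u)<t(x)$.
\item If $x$ is regular, then $m(x)$ is the least entry of $W(x)$ that is at
least $t(x)$, or $x$ itself if there is none.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ expels $p$, then $p<x$, and an entry greater than $x$ lying above $p$ in
the stack would itself have expelled $p$. So $x$ pops only smaller entries. In
particular $y(x)$ is alive at $x$, and Lemma~\ref{basic}(1) completes part 1.

Let $x$ be regular and put $P=P_\beta(W(x))$. The entries of $S(y(x))$ exceed
$x$. So, whenever an entry of $W(x)x$ expels an entry $p$, both $p$ and the
occurrence of $\beta$ lie in $W(x)$. In particular $p$ is to the right of $P$.
Hence all of $P$ is alive at $x$. It is also alive at its own last entry, which
is good, so $P$ avoids $132$.

Now take any $p$ in $W(x)$, and let $R$ consist of the entries of $W(x)$
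beneath $p$ in $S(p)$. One of $R$ and $P$ is a prefix of the other. By
Remark~\ref{easy}, the entries of $R$ greater than $p$ form a prefix of $R$, so
they contain $\beta$ exactly when $p<t(x)$. Therefore the entries of $W(x)x$
expel only entries below $t(x)$, and $x$ expels every such entry of $W(x)$ that
is still in the stack. For $u$ in $W(x)$, the entry $m(u)$ is smaller than $x$
and hence lies in $W(x)$. Part 2 follows.

Finally, the entries of $S(x)$ below $x$ lie in $W(x)$, are at least $t(x)$ by
part 2, and include $P$. This gives part 3.
\end{proof}

\begin{prop}\label{testone}
If $1\in\{\sigma_1,\sigma_2\}$, then some test of order $d$ works.
\end{prop}

\begin{proof}
Let $\pi$ be almost sortable. By Lemma~\ref{high}, the test can locate the box
$\pi^\circ$, which is almost sortable for $\sigma^\circ$. We first decide, for
given entries $u\prec v$ of $\pi^\circ$, whether $u$ is dead at $v$. If
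$\sigma_1=1$, this is done by Lemmas~\ref{typeone} and~\ref{greedy}.

If $\sigma_2=1$, then Lemmas~\ref{typetwo} and~\ref{greedy}, applied to
$\pi^\circ$, allow us to compute $t$ and $m$ at any regular entry. Let $x$ be
the last entry of $\pi^\circ$. All the others are regular, so we can decide
whether $x$ is. If it is not, then $\pi^\circ$ is not $\sigma^\circ$-sortable,
so $\pi$ is not sortable and we reject. Otherwise let $z$ be the greatest entry
of $\pi^\circ$ with $u\preceq z\preceq v$. It is alive at $v$. So $u$ is dead
at $v$ exactly when it is dead at $z$, that is, when $z\ne u$ and $m(u)<t(z)$.

By Lemma~\ref{high}(1), we can now decide in which order any two given entries
of $\pi$ are output. The test guesses three entries and rejects if they form a
$231$ in the output.
\end{proof}

\subsection{The case $1<\sigma_1<\sigma_2$}

Here we compare $\sigma$ with $231$. For the pattern $231$, the entry $x$
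expels $p$ if and only if $m(p)<x<p$. \emph{In this subsection all terms refer
to the stack for $231$}, unless we write ``$\sigma$-expels'' or
``$\sigma$-sortable''.

\begin{lemma}\label{compare}
A permutation is $\sigma$-sortable if and only if it is $231$-sortable and,
whenever an entry $x$ pops down to an entry $p$, it also $\sigma$-expels $p$.
\end{lemma}

\begin{proof}
Since $\gamma$ is nonempty, every $\sigma$-expelled entry is expelled. So the
two stacks act alike if the condition on pops holds. If it first fails at $x$
and $p$, then the stack for $\sigma$ comes to hold $m(p)\,p\,x\simeq132$.
\end{proof}

We will use the following observation. Let $c_1,c_2,\dots$ be the entries
successively placed directly on top of an entry $s$. Then $c_1$ is the
successor of $s$ in $\pi$, and $c_{i+1}$ expels $c_i$, so that
\begin{equation}\label{children}
m(s)<c_{i+1}<c_i\qquad(i\ge1).
\end{equation}

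The main difficulty is to recognize sunk entries. We say that $y$ \emph{sinks}
$e$ if there is an occurrence $sqey$ of $2413$ in which $s$ and $q$ are
adjacent and no entry between $q$ and $e$ has a value between $e$ and $y$. The
entry $s$ can only be the last entry to the left of $e$ with a value between
$e$ and $y$. So two probes decide whether $y$ sinks $e$.

\begin{lemma}\label{sink}
Let $w$ be good and let $e\preceq w$.
\begin{enumerate}
\item If some $y\preceq w$ sinks $e$, then $e$ is sunk at $w$.
\item Suppose that no entry to the left of $e$ and greater than $e$ is sunk at
$w$. Let $r$ be the least entry to the left of $e$ and greater than $e$, and
let $y$ be the least entry with $e\prec y\preceq w$ and $y>r$. Then $e$ is sunk
at $w$ if and only if $r$ and $y$ exist and $y$ sinks $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Lemma~\ref{basic}(2) and (3), it suffices to show that $e$ is dead at
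$y$. Suppose that it is alive. Then $m(y)\le e<s<y$, so $s$ is alive at $y$,
and hence at $e$. Thus $m(s)>e$. Let $c$ be the entry directly above $s$ in
$S(e)$. If $c\ne q$, then $c>e$ by~\eqref{children}, so $q\prec c\prec e$ and
therefore $c>y$. If $c=q$ we also have $c>y$. So $S(y)$ contains
$scy\simeq132$, a contradiction.

2. In view of part 1, we may suppose that $e$ is sunk at $w$. Let $z$ be the
first entry at which it is sunk. Then $z$ pops something. Say that it pops down
to $c$, and let $R$ be the part of the stack beneath $c$. We have
$$e<m(z)=\min R=m(c)<z<c.$$
The choice of $z$ forces $c\prec e$. Hence $r$ exists and $r\le\min R$. Since
$r$ is not sunk at $w$, it is not sunk at $z$, and so $r=\min R$. Thus $y$
exists and $y\le z$.

Let $s$ be the last entry to the left of $e$ with a value between $e$ and $y$;
the entry $r$ is a candidate. From $r\le s<z$ and Lemma~\ref{basic}(2) we get
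$s\in R$. Let $c'$ be directly above $s$ in $S(c)$, and let $q$ be the
successor of $s$ in $\pi$. Then $q\preceq c'\prec e$, and $q\ge c'\ge r>e$
by~\eqref{children}. The choice of $s$ gives $q>y$, so $y$ sinks $e$.
\end{proof}

Part 2 always applies to the greatest entry sunk at $w$. Hence, for a good
entry $w$ and a number $h$,
\begin{equation}\label{floor}
\text{some entry $\ge h$ is sunk at $w$}
\iff\text{some $y\preceq w$ sinks some $e\ge h$.}
\end{equation}
When this holds, a test can confirm it by guessing $e$ and $y$.

\begin{lemma}\label{alive}
Let $v$ be good, and suppose that $u\preceq v$ is not sunk at $v$. Then a
bounded number of probes of the first kind decide whether $u$ is dead at $v$.
\end{lemma}

\begin{proof}
Let $z$ be the greatest entry below $u$ with $u\prec z\preceq v$. We claim that
$u$ is dead at $v$ if and only if $z$ exists and $m(u)<z$. If this holds, then
$z$ expels $u$ unless $u$ has already been popped. Conversely, suppose that $u$
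is popped by $x\preceq v$, which pops down to $p$. If $u<x$, then $u$ is sunk
at $x$, and hence at $v$, by Lemma~\ref{basic}. So $m(u)\le m(p)<x<u$, and the
claim follows.

Let $e$ be the greatest entry below $z$ to the left of $u$. Then $m(u)<z$
exactly when $e$ exists and is not sunk at $u$. The entries to the left of $e$
and greater than $e$ exceed the good entry $z$, so they are not sunk at $u$, by
Lemma~\ref{basic}(3). Thus Lemma~\ref{sink}(2) applies with $w=u$.
\end{proof}

For the rest of the subsection, $\pi$ is almost sortable for $\sigma$ and its
last two entries are $v$ and $x$. By Lemma~\ref{compare}, $v$ is good.

\begin{lemma}\label{three}
The permutation $\pi$ fails to be $\sigma$-sortable if and only if one of the
following holds:
\begin{itemize}
\item[(a)] some entry greater than $x$ is sunk at $v$;
\item[(b)] $x$ pops nothing, and some entry $g$ with $v<g<x$ is dead at $v$;
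\item[(c)] $x$ pops down to an entry $p$ that it does not $\sigma$-expel.
\end{itemize}
\end{lemma}

\begin{proof}
Under (a), $x$ is not good, by Lemma~\ref{basic}(3). Under (b), the output
contains $gxv\simeq231$. So each condition is sufficient, by
Lemma~\ref{compare}.

Conversely, suppose that $\pi$ is not $\sigma$-sortable and that (c) fails.
Then the output has an occurrence $bca$ of $231$, and every such occurrence
involves $x$. We cannot have $x=b$, since $x$ would then have expelled $c$.
Suppose that $x$ pops down to $p$. Replacing $x$ by $m(p)$ if $x=a$, or by $p$
if $x=c$, gives an occurrence without $x$. Hence $x$ pops nothing.

If $x=a$, then $b\,c\,m(v)$ is a subsequence of the output. So $m(v)>b$, and
(a) holds. If $x=c$, then $b$ is dead at $v$ and $m(v)<b<x$. Let $g$ be the
last entry popped. Then $g\le b$, since otherwise $b\,g\,m(v)\simeq231$. The
entry that expelled $g$ is alive at $v$, so $g>m(v)$. By Lemma~\ref{basic}(2),
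$g>v$, and (b) holds.
\end{proof}

To check (c) we must look for $\gamma$ among entries of the stack that need not
form a box. The next lemma shows that the greedy search is not misled by dead
entries.

\begin{lemma}\label{gamma}
Suppose that $x$ pops down to $p$. Let $Y$ consist of the entries of $S(p)$
below $x$, let $f$ be the first of them, and let $X$ be the box
$\{u<x: f\preceq u\prec p\}$. Then $Y$ contains $\gamma$ if and only if
$t'_\gamma(X)\ge m(p)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(2), $Y$ consists of the entries of $X$ that are at least
$m(p)$. So the condition is sufficient, by Lemma~\ref{greedy}. Conversely, let
$Y$ contain $\gamma$. It is enough to prove that $P_\gamma(X)$ lies in $Y$, for
then it avoids $132$ and $t'_\gamma(X)=t_\gamma(X)\ge m(p)$.

We may assume that $X\ne Y$. Let $u$ be the first entry of $X$ outside $Y$, and
let $s$ and $c$ be the consecutive entries of $S(p)$ with
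$f\preceq s\prec u\prec c$. Since $c$ is not the successor of $s$ in $\pi$, it
popped down to an entry lying directly on $s$. By Lemma~\ref{compare}, the
entries of $S(s)$ below $c$ contain $\gamma$. If $c<x$, these entries belong to
$Y$. If $c>x$, then $x$ expels $c$, so $c=p$ and all of $Y$ lies in $S(s)$. In
both cases $X$ contains $\gamma$ to the left of $u$.
\end{proof}

\begin{prop}\label{testtwo}
If $1<\sigma_1<\sigma_2$, then some test of order $d$ works.
\end{prop}

\begin{proof}
One branch of the test looks for (a) by means of~\eqref{floor}. If (a) holds,
then any rejection is correct. So in analysing the other branches we may assume
that no entry greater than $x$ is sunk at $v$, or therefore at any earlier
entry.

Let $e$ be the greatest entry below $x$, and let $p$ be the least entry above
$x$ to the right of $e$. We claim that $x$ pops something if and only if $e$
and $p$ exist and are alive at $v$, and that it then pops down to $p$. If both
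are alive, then $x$ expels $p$. Conversely, suppose that $x$ pops down to $p'$.
An entry $u\preceq v$ with $m(p')\le u<p'$ cannot lie to the right of $p'$,
since it would have expelled $p'$. So it belongs to $S(p')$, by
Lemma~\ref{basic}(2). This applies to $e$. Hence $p$ exists and $p\le p'$. If
$p<p'$, it applies to $p$ as well, and $x$ expels an entry deeper than $p'$.
This proves the claim.

Lemma~\ref{sink}(2) decides whether $e$ is sunk at $v$. If it is not,
Lemma~\ref{alive} decides whether $e$ and $p$ are alive at $v$. Thus the test
knows whether $x$ pops anything. If $x$ does not, the test looks for (b) by
guessing $g$ with $v<g<x$. Such an entry is not sunk at $v$, so
Lemma~\ref{alive} applies.

If $x$ pops down to $p$, the test looks for (c). It rejects if $p$ is not low
for $\sigma$, which Lemma~\ref{high}(3) decides. The box $\{u\prec p:x<u<p\}$
lies in $S(p)$ and so avoids $132$. The test rejects if this box avoids
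$\beta$, which Lemma~\ref{greedy} decides.

It remains to treat $\gamma$. The entry $f$ of Lemma~\ref{gamma} is the first
entry below $x$ that precedes $p$ and is not sunk at $p$. The test guesses
$f\prec p$ with $f<x$ and checks the following conditions, which characterize
it:
\begin{itemize}
\item no entry to the left of $f$ has a value between $f$ and $x$;
\item $f$ is not sunk at $p$;
\item the greatest entry below $x$ to the left of $f$, if any, is sunk at $p$.
\end{itemize}
The first takes one probe. Given the first, Lemma~\ref{sink}(2) decides the
other two. The test then computes $h=t'_\gamma(X)$, which is $0$ or an entry to
the left of $p$. It rejects if $h=0$, or if it confirms by~\eqref{floor} that
some entry at least $h$ is sunk at $p$. One of these is possible exactly when
$h<m(p)$, that is, when $Y$ avoids $\gamma$.
\end{proof}

\begin{theorem}\label{positive}
For $k\ge3$, the set $\Sort(\sigma)$ is described by a finite, computable set
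of decorated patterns of order at most $d$. If $\sigma_3<\cdots<\sigma_k$,
these are mesh patterns.
\end{theorem}

\begin{proof}
Guess an entry of $\pi$ and run the test of Proposition~\ref{testone}
or~\ref{testtwo} on the prefix ending there. If $\pi$ is $\sigma$-sortable, so
are its prefixes, and no run rejects. Otherwise the shortest prefix that is not
$\sigma$-sortable is almost sortable, and some run rejects. Now apply
Lemma~\ref{tests}. The last statement is the case $d=1$.
\end{proof}

\begin{remark}
For the three patterns left open in~\cite{CCFS} the rules are short. For $213$
the low entries are those below $\pi_1$, and a low entry is popped by the next
greater low entry. For $312$, Lemma~\ref{typetwo} holds with $m(x)$ equal to
the first entry of $W(x)x$. For $231$, condition (c) of Lemma~\ref{three} is
void, and (a) amounts to the mesh pattern $35241$ with column $1$ and the
squares $(2,2)$ and $(2,3)$ shaded.
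\end{remark}

\section{Lower bounds on the order}\label{lower}

We use the first-order language of two orders, studied by Albert, Bouvel and
F\'eray~\cite{ABF}. An \emph{$h$-sentence} is a statement
$$\forall x_1\cdots\forall x_n\,\exists y_1\cdots\exists y_h\ \varphi,$$
where the variables range over entries and $\varphi$ is a Boolean combination
of comparisons of their positions and values. Avoidance of a decorated pattern
of order at most $h$ is an $h$-sentence.

Fix $h\ge1$. Let $Z$ be the skew sum of all $132$-avoiding permutations of
length $h$, and let $Z^N$ be the skew sum of $N$ copies of $Z$. The next lemma
is a pumping argument of a kind familiar in finite model theory.

\begin{lemma}\label{pump}
Let $\delta$ avoid $132$, and let $\Phi(X)$ be the result of inflating a fixed
entry of a fixed permutation by $X$. Suppose that
$\Phi(Z^N)\notin\Sort(\sigma)$ for all $N\ge1$, while
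$\Phi(Z^i\ominus\delta\ominus Z^j)\in\Sort(\sigma)$ for all $i,j\ge0$. Then no
finite set of $h$-sentences defines $\Sort(\sigma)$.
\end{lemma}

\begin{proof}
Given such a set, let $N$ exceed the number of universal variables in each
sentence. Some sentence fails in $\Phi(Z^N)$, say at the entries
$x_1,\dots,x_n$. Choose a copy of $Z$ containing none of them and replace it by
$\delta$. Let $y_1,\dots,y_h$ be entries of the new permutation. Those in
$\delta$ form a pattern that occurs in $Z$. Moving them to such an occurrence
in the old copy of $Z$ preserves all comparisons among the $x_i$ and $y_j$. So
$\varphi$ is false, and the sentence fails in a sortable permutation, a
contradiction.
\end{proof}

\begin{theorem}\label{negative}
No finite set of $h$-sentences defines $\Sort(\sigma)$ in any of the following
cases:
\begin{enumerate}
\item $1<\sigma_1<\sigma_2$ and $d>h$;
\item $1\in\{\sigma_1,\sigma_2\}$ and $\beta$ has a $\ominus$-block longer
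than $h$;
\item $1\in\{\sigma_1,\sigma_2\}$, $h=1$ and $\alpha$ has a $\ominus$-block
longer than $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{pump} with $\delta$ one of $\alpha,\beta,\gamma$ that has a
$\ominus$-block longer than $h$, namely $\beta$ in case 2 and $\alpha$ in
case 3. Let $X$ be $Z^N$ or $Z^i\ominus\delta\ominus Z^j$. It avoids $132$, and
none of its $\ominus$-blocks is longer than $\delta$. The permutation $Z^N$
avoids $\delta$. Moreover,
\begin{equation}\label{prefix}
P_\delta(Z^i\ominus\delta\ominus Z^j)\simeq Z^i\ominus\delta,
\end{equation}
because the first block of $\delta$ longer than $h$ cannot occur earlier than
in its displayed copy.

\medskip
1. Let $\Phi(X)$ be $\sigma^r$ with the entries forming $\delta$ replaced by
$X$. Thus $\Phi(X)=UVWpx$, where $U>p>V>x>W$ and $W$ is nonempty. Every
occurrence of $132$ in it ends with $px$, hence so does every occurrence of
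$\sigma^r$. So $\Phi(X)$ contains $\sigma^r$ exactly when $X$ contains
$\delta$. If it does, the $\sigma$-stack outputs $pxW^rV^rU^r$, which avoids
$231$. If not, the output begins with $xpW^r$, which contains $231$.

\medskip
2. By Lemma~\ref{high}(2), it suffices to find $\Phi$ for $\sigma^\circ$ and
then take $\alpha\ominus\Phi(X)$. So let $\alpha$ be empty.

If $\sigma_1=1$, take $\Phi(X)=Xpxy$ with $x<X<y<p$. An expelled entry ends an
occurrence of $\beta\oplus1$, a pattern which $Xx$ avoids. Also $y$ does not
expel $p$, since no value lies between them. So the only possible pop is that
of $p$ by $x$, and it happens exactly when $X$ contains $\beta$. The output is
then $pyxX^r$, which avoids $231$. Otherwise it is $yxpX^r$, which contains
$231$.

If $\sigma_2=1$, take $\Phi(X)=BgcXpx$ with $B\simeq\beta$ and $p<g<X<x<B<c$.
Since $Bgc\simeq\sigma^r$, the first pop is that of $g$ by $c$. The entries of
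$Bc$ exceed all later ones and play no further part. As $Xp$ avoids
$(\beta\ominus1)\oplus1$, only $x$ can cause another pop. If $X$ avoids
$\beta$, it does not, and the output begins with $gxp\simeq231$. Otherwise
write $X=UV$ with $U\simeq Z^i\ominus\beta$ and $V\simeq Z^j$.
By~\eqref{prefix}, $x$ pops exactly $p$ and $V$. The output
$$(gp)\,(V^r)\,(xU^r)\,(cB^r)$$
is a direct sum of $231$-avoiding permutations.

\medskip
3. Here $Z^N$ is decreasing. Take $\Phi(X)=X\ominus G$, where $B\simeq\beta$
and
$$G=\begin{cases}
Bzpx\ \text{ with } z<x<B<p,&\text{if }\sigma_1=1,\\
Bpxy\ \text{ with } p<y<B<x,&\text{if }\sigma_2=1.
\end{cases}$$
This is the construction used in the proof of Theorem~\ref{ccf} in~\cite{CCF},
applied to $\sigma^\circ$. Note that $Bpx\simeq(\sigma^\circ)^r$.

Let $D>G$ be a decreasing sequence, possibly empty. On input $DG$ the
$\sigma^\circ$-stack outputs
\begin{itemize}
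\item $pxzB^rD^r$, if $\sigma_1=1$ and $\beta$ is nonempty;
\item $Dpxz$, if $\sigma_1=1$ and $\beta$ is empty;
\item $pyxB^rD^r$, if $\sigma_2=1$.
\end{itemize}
All three avoid $231$. By~\eqref{prefix} and Lemma~\ref{high}(2),
$\Phi(Z^i\ominus\alpha\ominus Z^j)$ is sortable.

We next show that $DG$ avoids $\sigma^r=\alpha\ominus(\sigma^\circ)^r$. Let
$\nu$ count the entries of a sequence that are not left-to-right minima. It
cannot increase on passing to a pattern. Since $\alpha$ is not decreasing,
$\nu(\sigma^r)>\nu(DBpx)$. If $\sigma_1=1$, then $\sigma^r$ ends with its least
entry, so an occurrence would lie in $DBpx$ or in $DBz\simeq DBx$. If
$\sigma_2=1$, then $\sigma^r$ avoids $132$, so an occurrence would omit one of
$p,x,y$. Deleting any of these leaves $\nu\le\nu(B)+1=\nu(DBpx)$. Both cases
are impossible. So the $\sigma$-stack reverses $\Phi(Z^N)$, which contains
$132$ and is therefore not sortable.
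\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{positive} gives part 1 and the sufficiency in part 2. If
$\sigma_3\cdots\sigma_k$ is not increasing, then $d\ge2$, and one of the cases
of Theorem~\ref{negative} applies with $h=1$. This completes part 2.

For $d=1$, part 3 follows from Theorem~\ref{ccf}. For $d\ge2$, take $h=d-1$ in
Theorem~\ref{negative}. Case 1 applies if $1\notin\{\sigma_1,\sigma_2\}$.
Otherwise $\{\sigma_1,\sigma_2\}=\{1,k\}$, so $\alpha$ and $\gamma$ are empty
and case 2 applies.
\end{proof}

\section{Enumeration of $\Sort(132\oplus\rho)$}\label{enum}

The splitting into low and high entries also extends the second half of
Theorem~\ref{ccfs}. If $\rho$ contains $231$, then
$\Sort(132\oplus\rho)=\Av(132)$ by Theorem~\ref{ccf}. So let $\rho$ be nonempty
and avoid $231$. For $\sigma=132\oplus\rho$ we have $\sigma^\circ=132$ and
$\alpha=\rho^r$.

Let $A(x)$ be the generating function of $\Av(132,\alpha\ominus1)$, and let
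$\mathcal H$ be the set of members of this class that contain $\alpha$. Write
$b(H)$ for the number of $\ominus$-blocks of $H$.

\begin{theorem}\label{gf}
We have
$$\sum_{n\ge0}|\Sort_n(132\oplus\rho)|\,x^n
=A(x)+F(x)\sum_{H\in\mathcal H}x^{|H|}\left(\frac{1-x}{1-2x}\right)^{b(H)}.$$
Both $A(x)$ and the sum over $\mathcal H$ are rational. In particular, the
generating function is algebraic of degree two.
\end{theorem}

\begin{proof}
By Remark~\ref{easy}, a $132$-avoiding permutation has a low entry exactly when
it contains $\alpha\ominus1$. A permutation without low entries is reversed by
the stack, so the sortable ones among them contribute $A(x)$.

Now suppose that $\pi$ has low entries, and let $H$ be the prefix preceding the
first of them. Let $w$ be the output of the simplified $132$-stack on
$\pi^\circ$. By Lemma~\ref{high}(1), the output on $\pi$ is $w'H^r$. Here $w'$
is obtained from $w$ by inserting, just before each entry, the reverse of the
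run of high entries that follows it in $\pi$. Let $J$ be the subsequence of the
high entries of $w'$. Classifying the occurrences of $231$ by their number of
high entries, we see that $\pi$ is sortable if and only if
\begin{itemize}
\item[(i)] $w$ avoids $231$;
\item[(ii)] every entry of $J$ is inserted at the start of a $\oplus$-block
of $w$;
\item[(iii)] $J$ is decreasing;
\item[(iv)] $JH^r$ avoids $231$.
\end{itemize}
The least high entry is $\min H=t_\alpha(H)$. So, given (iii), condition (iv)
says that the pattern of $H$ lies in $\mathcal H$ and that each entry of $J$
lies, in value, above $H$ or between two of its $\ominus$-blocks.

Conversely, any $H\in\mathcal H$, any nonempty $\pi^\circ\in\Sort(132)$ and any
such placement of $J$ determine a unique sortable permutation with these data.
If $w$ has $c(\pi^\circ)$ $\oplus$-blocks and $|J|=j$, the number of placements
is
$$\binom{j+b(H)-1}{j}\binom{j+c(\pi^\circ)-1}{j}.$$

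Let $K(u)=\sum x^{|\tau|}u^{c(\tau)}$, summed over nonempty
$\tau\in\Sort(132)$. If $\tau$ begins with its maximum, then this entry has no
effect on the others and is output last. Otherwise the maximum is output before
$1$, by Lemma~\ref{typeone}, and $c(\tau)=1$. Hence
$K=xu(1+K)+u\bigl(F-x(1+F)\bigr)$, that is, $K(u)=(1-x)uF/(1-xu)$. It follows
that
$$\sum_\tau x^{|\tau|}\binom{j+c(\tau)-1}{j}
=[z^j]\,K\!\left(\frac1{1-z}\right)
=[z^j]\,\frac{(1-x)F}{1-x-z}=\frac{F}{(1-x)^j}.$$
Multiplying by $x^{|H|+j}\binom{j+b(H)-1}{j}$ and summing over $j$ and $H$
gives the formula.

For rationality we use the theorem of Albert and Atkinson~\cite{AA} that every
proper subclass of $\Av(132)$ has a rational generating function. This covers
$A(x)$. Define the \emph{profile} of a permutation as the set of patterns of
$\alpha\ominus1$ that it contains. The $\ominus$-indecomposable members of a
proper subclass of $\Av(132)$ are the permutations $X\oplus1$, with $X$ ranging
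over another proper subclass. By inclusion and exclusion, the
$\ominus$-indecomposable members of $\Av(132,\alpha\ominus1)$ with a given
profile therefore have a rational generating function. The profile of a skew
sum is determined by those of its summands. So a finite automaton reading the
profiles of the blocks recognizes $\mathcal H$, and
$\sum_{H\in\mathcal H}x^{|H|}u^{b(H)}$ is rational in $x$ and $u$.
\end{proof}

For example, if $\rho=1$, then $\mathcal H$ consists of the nonempty increasing
permutations, and
$$\sum_{n\ge0}|\Sort_n(1324)|\,x^n=\frac1{1-x}+\frac{xF(x)}{1-2x}
=1+x+2x^2+5x^3+14x^4+42x^5+134x^6+\cdots.$$

\section{Final remarks and future work}

Theorems~\ref{ccf} and~\ref{main} divide the $\sigma$-machines with $k\ge3$
into three families: those described by classical patterns, those that need
mesh patterns, and those for which a finite description needs decorations of
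higher order.

We have determined the least possible order except when
$1\in\{\sigma_1,\sigma_2\}$, $d\ge3$ and every block of length $d$ belongs to
$\alpha$. In that case the least order lies between $2$ and $d$, but we have
not found its value. The argument of Section~\ref{lower} can break down there,
because the copies of $Z$ that follow $\alpha$ become low and need not be
$\sigma^\circ$-sortable.

\begin{openpr}
Find the least order of a finite description of $\Sort(\sigma)$ in the
remaining case.
\end{openpr}

The sets of patterns produced by Lemma~\ref{tests} are far from minimal, and we
have not listed them. It would be interesting to know the fewest mesh patterns
needed for $213$, $231$ and $312$. One may also ask whether finite descriptions
persist when the first stack must avoid several patterns at once.

\end{document}
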